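\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\calo}{\mathcal O}
\newcommand{\cI}{\mathcal I}
\newcommand{\cF}{\mathcal F}
\newcommand{\arrow}{\longrightarrow}
\renewcommand{\bar}{\overline}
\DeclareMathOperator{\Tw}{Tw}
\DeclareMathOperator{\Sec}{Sec}
\DeclareMathOperator{\Hor}{Hor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\id}{id}

\newtheoremstyle{upright}{\medskipamount}{\medskipamount}{}{}{\bfseries}{:}{ }{}
\theoremstyle{upright}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{pf}{\par\noindent{\bf Proof:} }{\ $\blacksquare$\par\medskip}
\numberwithin{equation}{section}

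\begin{document}

\begin{center}
{\Large\bf Twistor spaces of hypercomplex varieties:\\[1mm] a short proof}\\[4mm]
Claude. Autonomous unpublished manuscript
\end{center}

{\small
\hspace{0.2\linewidth}
\begin{minipage}[t]{0.7\linewidth}
We give a short proof of Verbitsky's equivalence between hypercomplex
varieties and their twistor spaces. One ordinary differential equation
turns a hypercomplex variety locally into a union of linear subspaces,
and a second one gives holomorphic charts on its twistor space. The
desingularization theorem and the comparison with the definition of
Deligne and Simpson follow. We also show by an example that continuity
of the family of horizontal lines, which the original proof uses, has
to be included among the axioms.
\end{minipage}
}

\tableofcontents


\section{Introduction}

A hypercomplex variety is a real analytic variety, possibly singular,
with an action of the quaternions on its tangent spaces for which two
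independent complex structures are integrable. The basic examples are
trianalytic subvarieties of hyperk\"ahler manifolds.

The main theorem of Verbitsky's paper \cite{V} (Theorem 9.1 there)
describes these varieties in holomorphic terms. We prove this theorem
from the definitions, including its hardest part, the existence of the
twistor space. No result of \cite{V} is used.

\subsection{An overview}

Let $S\cong\C P^1$ be the sphere of quaternions of square $-1$. The
theorem says that for a hypercomplex variety $M$ the product $M\times S$
is naturally a complex variety over $S$, with a real structure and a
family of real sections, called horizontal lines. Moreover, this
construction is an equivalence onto the category of all such data in
which the horizontal lines partition the space and have conormal sheaves
$\bigoplus\calo(-1)$. This is Theorem \ref{main} below.

The argument also gives the other principal results of \cite{V}: the
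desingularization theorem, the integrability of all induced complex
structures, and the equivalence with the definition of Deligne and
Simpson (\cite[Theorems 6.2, 6.3, 8.1]{V}). We assume nothing about the
singularities. The condition on the conormal sheaf $N^*$ can even be
weakened to $\Hom(N^*,\calo(-2))=0$.

Three points in the definitions need care, and in each we follow the way
the definition is used in \cite{V}. First, a real analytic differential
is identified with the collection of its fibers. Second, the
Deligne--Simpson condition is a condition on germs. Third, the horizontal
line through a point depends continuously on that point. In \cite{V} this
continuity is stated, after Theorem 8.1, as a consequence of the other
axioms. It is not one, and the theorem is false without it. Section
\ref{sec-remarks} justifies all three conventions.

\subsection{The two proofs}

The only earlier proof known to us is that of \cite{V}, which builds on
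\cite{Vd} and \cite{Vd2}. It constructs a contracting automorphism of
each completed local ring, and deduces that $M$ is formally isomorphic to
its tangent cone. The cone is a union of planes because trianalytic
submanifolds are totally geodesic. Commutative algebra (normalization
and completion, Henselian rings) then shows that the normalization of $M$
is smooth. The twistor space comes from Kaledin's theorem \cite{K} for
the normalization, followed by a gluing argument. The converse direction
passes through the Deligne--Simpson condition and a decomposition into
irreducible components.

We start instead by writing $J$, in holomorphic coordinates for $I$, as
\[ Jv=A(z,\bar z)\,\bar v, \]
where $A(z,w)$ is a holomorphic matrix on the ambient space. The flows of
the vector fields $A(z,0)v$ straighten all branches of $M$ at once. The
solutions of $dz+\zeta A(z,w)\,dw=0$ give charts on the twistor space.
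Both equations are solved in the ambient space, so nothing has to be
resolved or glued back. The converse direction becomes the inverse
function theorem and a count of dimensions. Beyond elementary facts on
analytic sets, we use the Douady space, which is needed to state the
theorem, and the splitting of vector bundles on $\C P^1$. Kodaira's
deformation theorem is used only to verify the Deligne--Simpson
condition.

Several ingredients are old. The substitution $\bar z=0$ occurs, for
formal series, in \cite[Section 5.3]{V}. The use of tangent vector fields
to prove smoothness goes back to Rossi \cite{R}. Step 1 in the proof of
Theorem \ref{twistor} is Kaledin's count of the zeros of the Nijenhuis
tensor \cite{K}, written in coordinates. The description of a smooth
twistor space as a space of leaves in a complexification is standard.
Bielawski \cite{B} bases on it a different notion of singular
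hypercomplex space, and constructs a twistor space when the
complexification is normal. In the converse direction, the idea of
studying the differential of the evaluation map is from
\cite[Lemma 9.4]{V}, and the linear algebra is from \cite{HKLR}.

\subsection{Contents}

\begin{itemize}
\item Section \ref{sec-real} proves two lemmas on real analytic varieties.
\item Section \ref{sec-hyper} shows that a hypercomplex variety is
locally a union of linear subspaces.
\item Section \ref{sec-tw} constructs the twistor space and deduces the
desingularization theorem.
\item Section \ref{sec-axioms} states the axioms for twistor spaces and
verifies them.
\item Section \ref{sec-main} proves the equivalence of categories.
\item Section \ref{sec-remarks} discusses the definitions. It is not used
in the proof.
\end{itemize}


\section{Real analytic varieties}\label{sec-real}

\subsection{Tangent spaces}

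All spaces are Hausdorff. A {\bf complex variety} is a reduced complex
space. A {\bf real analytic variety} is a ringed space locally isomorphic
to a real analytic subset $M$ of an open set in $\R^m$, with the sheaf of
restrictions of real analytic functions. This sheaf need not be coherent.
The Zariski tangent space $T_xM\subset\R^m$ is the common kernel of the
differentials at $x$ of all germs vanishing on $M$. It is functorial and
compatible with products.

\begin{lemma}\label{immersion}
Let $f:M\to M'$ be a morphism of real analytic varieties. If $d_xf$ is
injective, then $f$ is injective near $x$. If $f$ is a homeomorphism and
all $d_xf$ are injective, then $f$ is an isomorphism.
\end{lemma}

\begin{pf}
Near $x$, the variety $M$ lies in a real analytic manifold with tangent
space $T_xM$. Embed $M'$ locally in $\R^l$ and extend $f$ to a map from
this manifold to $\R^l$. The extension is an immersion at $x$, so it has
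a local real analytic left inverse $g$. If $f$ is a homeomorphism, then
$f^{-1}=g$ on a neighbourhood of $f(x)$ in $M'$.
\end{pf}

\subsection{Polarization}

Let $Y$ be a connected complex manifold and $\bar Y$ its conjugate. A
holomorphic section of a vector bundle on $Y\times\bar Y$ which vanishes
on a non-empty open part of the diagonal is zero. Indeed, a convergent
series $\sum c_{\alpha\beta}z^\alpha\bar z^\beta$ which vanishes
identically has zero coefficients. We call this principle
{\bf polarization}.

\begin{lemma}\label{freeze}
Let $X\subset\C^n$ be a germ of a complex variety at $0$, and $F(z,w)$ a
holomorphic germ on $\C^n\times\C^n$. Suppose that $f(z)=F(z,\bar z)$ is
holomorphic on the smooth part of $X$. Then $f(z)=F(z,0)$ on $X$.
\end{lemma}

\begin{pf}
Let $Y$ be a connected component of the smooth part of a small
representative of $X$, with $0$ in its closure. By polarization,
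$F(z,\bar{z'})-f(z)=0$ for all $z,z'\in Y$. Let $z'$ tend to $0$. This
proves the identity on the closure of each such $Y$, and these closures
cover a neighbourhood of $0$ in $X$.
\end{pf}

\begin{corollary}\label{holo}
(i) The tangent spaces of the real analytic variety underlying a complex
variety $X$ are the complex Zariski tangent spaces of $X$.

(ii) A real analytic map between complex varieties whose differentials
are complex linear is holomorphic (cf.\ \cite[Theorem 2.10]{V}).
\end{corollary}

\begin{pf}
Real and imaginary parts of holomorphic equations of $X$ are real
analytic equations. Conversely, if a real function $f=F(z,\bar z)$
vanishes on $X$, then so does $h=F(z,0)$, and
$d_0f=2\operatorname{Re}d_0h$. This proves (i). For (ii), apply Lemma
\ref{freeze} to the coordinates of the map.
\end{pf}

\begin{definition}\label{acs}
An {\bf almost complex structure} on a real analytic variety $M$ is a
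family of operators of square $-1$ on the spaces $T_xM$ which, in local
embeddings, is the restriction of a real analytic matrix function. It is
{\bf integrable} if $M$ underlies a complex variety for which these
operators are multiplication by $\sqrt{-1}$.
\end{definition}

By Corollary \ref{holo} (ii), this complex variety is unique, and
integrability is a local property.


\section{Hypercomplex varieties}\label{sec-hyper}

\subsection{Definitions}

\begin{definition}
An {\bf almost hypercomplex variety} is a real analytic variety $M$ with
a left action of $\HH$ on each $T_xM$, such that every element of
$S=\{L\in\HH\mid L^2=-1\}$ acts as an almost complex structure. It is
{\bf hypercomplex} if two of these structures $I_1\ne\pm I_2$ are
integrable. A morphism is a real analytic map with $\HH$-linear
differentials.
\end{definition}

A {\bf frame} is a pair of anticommuting elements $I,J\in S$. Given a
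frame, we identify $\C$ with $\R+\R I\subset\HH$ and put
\begin{equation}\label{Izeta}
 I_\zeta=(1+\zeta J)^{-1}\,I\,(1+\zeta J),\qquad I_\infty=-I.
\end{equation}
Then $\zeta$ is a stereographic coordinate which identifies $S$ with
$\C P^1$, and $-I_\zeta=I_{-1/\bar\zeta}$. The resulting complex
structure on $T_LS$ is left multiplication by $L$, so it does not depend
on the frame.

\subsection{Linear charts}

Let $M$ be almost hypercomplex, $(I,J)$ a frame with $I$ integrable, and
$x\in M$. Embed a neighbourhood of $x$ in $(M,I)$ as a closed subvariety
$X$ of a ball $B\subset\C^n$ centered at $x=0$, with $T_xM=\C^n$. The
operator $J$ is antilinear, so we may replace a matrix representing it by
the antilinear part of that matrix. Thus
\begin{equation}\label{A}
 Jv=A(z,\bar z)\,\bar v\qquad(z\in X,\ v\in T_zM),
\end{equation}
where $A(z,w)$ is a holomorphic matrix function. Since $T_xM=\C^n$, the
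matrix $A(0,0)$ is invertible. We shrink $B$ so that $A$ is defined and
invertible on $B\times B$.

\begin{theorem}\label{linear}
The germ of $(M,I)$ at $x$ is isomorphic to the germ at $0$ of a finite
union of linear subspaces $V_i\subset\C^n$.
\end{theorem}

\begin{pf}
Let $X_i$ be the irreducible components of $X$ through $0$. If $B$ is
small, their germs at $0$ are irreducible. Let $Y_i$ be the set of smooth
points of $X$ lying in $X_i$. It is connected, open in $X$ and dense in
$X_i$. The matrix $A(z,\bar{z'})$ defines a holomorphic bundle map
$\bar{T_{z'}Y_i}\to\C^n/T_zY_i$ on $Y_i\times\bar{Y_i}$. By \eqref{A} this
map vanishes on the diagonal, and by polarization it vanishes everywhere.
Hence
\[ A(z,\bar{z'})^{-1}\,T_zY_i=\bar{T_{z'}Y_i}\qquad(z,z'\in Y_i). \]
The right hand side does not depend on $z$. Letting $z'$ tend to $0$, we
find that the subspace
\[ V_i:=A(z,0)^{-1}\,T_zY_i \]
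does not depend on $z\in Y_i$.

For $v\in\C^n$ consider the holomorphic vector field $\xi_v(z)=A(z,0)v$
on $B$. For small $v$, let $e(v)$ be the image of $0$ under its time one
flow. Then $d_0e=A(0,0)$, so $e$ is biholomorphic near $0$. If $v\in V_i$,
then $\xi_v$ is tangent to $Y_i$, and by density it preserves the ideal
of $X_i$. For $g$ in this ideal, all derivatives $(\xi_v^mg)(0)$ of the
function $t\mapsto g(e(tv))$ at $t=0$ therefore vanish. So $e$ maps the
germ of $V_i$ into the germ of $X_i$. The latter is irreducible and has
the same dimension, hence it equals the germ of $e(V_i)$.
\end{pf}

Use $e^{-1}$ as a new coordinate system, and call it a {\bf linear
chart}. We keep the notation $B$ and $A$ for a small ball and a matrix
satisfying \eqref{A} in this chart. No $V_i$ contains another, and
\begin{equation}\label{span}
 T_zM=\sum_{V_i\ni z}V_i.
\end{equation}
In particular $T_zM=V_i$ at a general point of $V_i$, so \eqref{A} and
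polarization give
\begin{equation}\label{invariant}
 A(z,w)\,\bar{V_i}\subset V_i\qquad
 \text{for } z\in V_i\cap B,\ w\in\bar{V_i}\cap B.
\end{equation}
Thus all tangent spaces of the branch $M_i:=V_i\cap B$ are
$\HH$-invariant.


\section{Construction of the twistor space}\label{sec-tw}

Let $M$ be a hypercomplex variety. Define an almost complex structure
$\cI$ on $M\times S$: at $(x,L)$, it acts by $L$ on $T_xM$ and by the
complex structure of $\C P^1$ on $T_LS$. The sections $s_x(L)=(x,L)$ of
the projection to $S$ are called {\bf horizontal lines}.

For a section $s$ of any holomorphic map $\pi:Z\to S$, the {\bf conormal
sheaf} is
\[ N^*_s=\ker\big(s^*\Omega^1_Z\arrow\Omega^1_S\big)\cong s^*\Omega^1_{Z/S}. \]
Its fiber at $L$ is dual to the space
$N_L:=\ker(d\pi:T_{s(L)}Z\to T_LS)$.

\begin{theorem}\label{twistor}
The structure $\cI$ is integrable, and so is every $L\in S$ on $M$. The
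conormal sheaf of each horizontal line is a direct sum of copies of
$\calo(-1)$.
\end{theorem}

\begin{pf}
Choose a frame such that $I$ and $I_c$ are integrable, where
$c\ne0,\infty$. The conjugate structures $-I$ and $I_{-1/\bar c}$ are then
integrable too. Take a linear chart at $x\in M$. For $u\in\C^n$, define a
holomorphic vector field on $B\times B$, depending on $\zeta\in\C$, by
\[ \eta_u(z,w)=\big(-\zeta A(z,w)u,\ u\big). \]
By \eqref{invariant}, the fields $\eta_u$ with $u\in\bar{V_i}$ are tangent
to $V_i\times\bar{V_i}$.

\smallskip
{\bf Step 1: these fields commute on $V_i\times\bar{V_i}$.}
Regard $V_i\times\bar{V_i}$ as the complexification of $V_i$, embedded by
$z\mapsto(z,\bar z)$. On $M_i$ the $V_i$-valued form
$dz+\zeta A\,d\bar z$ is the map $v\mapsto(1+\zeta J)v$. By \eqref{Izeta},
its kernel in the complexified tangent bundle consists of the vectors of
type $(0,1)$ for $I_\zeta$. These are exactly the vectors $\eta_u$,
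$u\in\bar{V_i}$. For $u,u'\in\bar{V_i}$ we have on $V_i\times\bar{V_i}$
\[ [\eta_u,\eta_{u'}]=\big(\zeta P(z,w)+\zeta^2Q(z,w),\ 0\big), \]
with $P,Q$ holomorphic and independent of $\zeta$.

Suppose that $I_\zeta$ is integrable. Some non-empty open subset of $M$
lies in $M_i$ and in the smooth part of $(M,I_\zeta)$. There the
commutator has type $(0,1)$, and so it vanishes, because its second
component does. By polarization, $\zeta P+\zeta^2Q=0$ identically. This
holds for the two distinct non-zero values $c$ and $-1/\bar c$ of
$\zeta$. Therefore $P=Q=0$.

\smallskip
{\bf Step 2: the charts.}
Write $\exp$ for the time one flow. For $|\zeta|<2$ and small $(z,w)$,
define a holomorphic map $F$ with values in $\C^n$ by
\[ \exp(-\eta_w)(z,w)=\big(F(z,w,\zeta),\ 0\big). \]
Here the subscript $w$ is held fixed during the flow. We have
\[ F(z,w,\zeta)=z+\zeta A(0,0)w+O(|z|^2+|w|^2), \]
and $F$ maps $V_i\times\bar{V_i}$ to $V_i$ for each $\zeta$. By Step 1,
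\[ \exp(-\eta_{w+u})\circ\exp(\eta_u)=\exp(-\eta_w)
   \quad\text{on } V_i\times\bar{V_i} \]
for small $u,w\in\bar{V_i}$. This says that $F$ is constant along the
flow of $\eta_u$ there. Consequently the real analytic map
\[ \Phi(z,\zeta)=\big(F(z,\bar z,\zeta),\ \zeta\big) \]
satisfies the Cauchy--Riemann equation
$d\Phi\circ\cI=\sqrt{-1}\,d\Phi$ on each branch $V_i\times\C$. By
\eqref{span}, it satisfies this equation on the whole Zariski tangent
spaces of $M\times S$.

The map $\Phi$ is defined on an open subset of the ambient space
$\C^n\times\C$. Its differential at $(0,\zeta)$ is
$(1+\zeta J)\oplus\id$, which is invertible. So $\Phi$ is a real analytic
diffeomorphism near $(0,\zeta)$. It maps the germ of each $V_i\times\C$
into itself, hence onto itself. Thus $\Phi$ identifies $(M\times S,\cI)$
near $(x,I_\zeta)$ with an open subset of the complex variety
$(\bigcup V_i)\times\C$. The frame $(-I,J)$ gives such charts over the
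rest of $S$. Therefore $\cI$ is integrable. Restricting the charts to the
fibers over $S$, we see that each $L$ is integrable.

\smallskip
{\bf Step 3: the normal bundle.}
In the chart $\Phi$, the line $s_x$ is $\{0\}\times\C$. The $V_i$ span
$\C^n$, so $N^*_{s_x}$ is freely generated by the differentials of the
coordinates of $\C^n$. The dual bundle $N$ has fibers $N_L=(T_xM,L)$, and
$d\Phi=1+\zeta J$ trivializes it holomorphically over $|\zeta|<2$, with
values in $(T_xM,I)$.

The frame $(-I,J)$ has coordinate $\zeta'=-1/\zeta$ and gives the
trivialization $1+\bar{\zeta'}J$ over $|\zeta'|<2$, with values in
$(T_xM,-I)$. Composing it with the isomorphism
$J:(T_xM,-I)\to(T_xM,I)$, we get
\[ J(1+\bar{\zeta'}J)=J-\zeta'=\zeta^{-1}(1+\zeta J). \]
The transition function is $\zeta^{-1}$, so
$N\cong\calo(1)^{\oplus n}$.
\end{pf}

\begin{definition}
The complex variety $\Tw(M)=(M\times S,\cI)$ is the {\bf twistor space}
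of $M$. It has a holomorphic projection $\pi$ to $S$ and an
antiholomorphic involution $\iota(x,L)=(x,-L)$.
\end{definition}

\begin{corollary}[desingularization]\label{desing}
The branches $M_i$ are hypercomplex manifolds, and the $M_i\times S$ are
complex submanifolds of $\Tw(M)$. The normalization of $(M,L)$ is a
hypercomplex manifold which does not depend on $L$, and its map to $M$ is
a morphism of hypercomplex varieties.
\end{corollary}

\begin{pf}
A real submanifold of $\C^m$ with complex tangent spaces is a complex
submanifold. By \eqref{invariant}, this applies to $M_i\subset(M,L)$ and
to $M_i\times S\subset\Tw(M)$ in local embeddings. So for every $L$ the
local irreducible components of $(M,L)$ are the germs of the $M_i$, and
the normalization is locally $\coprod M_i\to\bigcup M_i$.
\end{pf}


\section{Twistor spaces of hypercomplex and of Deligne--Simpson type}
\label{sec-axioms}

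\subsection{The axioms}

Let $Z$ be a complex variety and $\pi:Z\to S$ a holomorphic map. We use
two standard theorems.

\begin{description}
\item[Douady \cite{Do}.] The set $\Sec$ of holomorphic sections of $\pi$,
with the compact-open topology, is a complex space (possibly non-reduced)
which represents the functor of families of sections. In particular, the
evaluation map $\Sec\times S\to Z$ is holomorphic,
$T_s\Sec=\Hom(N_s^*,\calo)$, and the differential of
$\ev_L:s\mapsto s(L)$ sends $v$ to its value $v(L)\in N_L$.

\item[Kodaira \cite{Ko}.] If $Z$ is smooth and the normal bundle $N$ of a
section $s$ has $H^1(N)=0$, then $\Sec$ is smooth at $s$.
\end{description}

Let $\iota$ be an antiholomorphic involution of $Z$ covering
$L\mapsto-L$. It acts antiholomorphically on $\Sec$. We regard the fixed
set $\Sec^\iota$ as a real analytic variety. Its tangent space at $s$
lies in the $\iota$-invariant part of $T_s\Sec$.

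\begin{definition}\label{data}
{\bf Twistor data} consist of $Z,\pi,\iota$ as above and a connected
component $\Hor$ of $\Sec^\iota$, subject to the following condition.
\begin{description}
\item[(i)] Each $y\in Z$ lies on exactly one line $\sigma(y)\in\Hor$, and
the map $\sigma$ is continuous. Equivalently, the evaluation map
$p:\Hor\times S\to Z$ is a homeomorphism.
\end{description}
A morphism of twistor data is a holomorphic map over $S$ which commutes
with the involutions and sends lines of $\Hor$ to lines of $\Hor'$.
\end{definition}

\begin{definition}
Twistor data are {\bf of hypercomplex type} if every $s\in\Hor$ satisfies
condition (ii) below, and {\bf of Deligne--Simpson type} if every
$s\in\Hor$ satisfies (ii$'$).
\begin{description}
\item[(ii)] The sheaf $N_s^*$ is a direct sum of copies of $\calo(-1)$.
\item[(ii$'$)] The line $s$ has a neighbourhood $U\subset Z$ such that
for all $L\ne L'$ the map
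\[ \ev_L\times\ev_{L'}:\ \Sec\arrow\pi^{-1}(L)\times\pi^{-1}(L') \]
is a closed embedding of germs at $s$, whose image is the germ of the set
of pairs lying on a common irreducible component of $U$.
\end{description}
\end{definition}

We also consider a third condition.
\begin{description}
\item[(ii$''$)] $\Hom(N_s^*,\calo(-2))=0$.
\end{description}
For any $L\ne L'$ we have $\calo(-2)\cong\calo(-[L]-[L'])$. So (ii$''$)
says that a vector $v\in T_s\Sec$ with $v(L)=0$ and $v(L')=0$ is zero,
that is, $\ev_L\times\ev_{L'}$ has injective differential at $s$.
{\em Each of (ii) and (ii$'$) implies (ii$''$).}

\begin{lemma}\label{real}
If $s\in\Sec^\iota$ satisfies (ii$''$), then the map
$T_s\Sec^\iota\to N_L$, $v\mapsto v(L)$, is injective for every $L$.
\end{lemma}

\begin{pf}
An $\iota$-invariant vector which vanishes at $L$ also vanishes at $-L$.
\end{pf}

\subsection{Verification of the axioms}

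\begin{proposition}\label{axioms}
Let $M$ be a connected hypercomplex variety and $\Hor$ the set of its
horizontal lines. Then $\cF(M):=(\Tw(M),\pi,\iota,\Hor)$ are twistor data
of hypercomplex type and of Deligne--Simpson type.
\end{proposition}

\begin{pf}
Condition (ii) is part of Theorem \ref{twistor}. The maps
$\tau:M\to\Sec^\iota$, $x\mapsto s_x$, and $r=\ev_I:\Sec^\iota\to M$ are
continuous, and $r\tau=\id$. So $\tau$ is a homeomorphism onto the closed
set $\Hor=\{s\mid\tau r(s)=s\}$. By Lemmas \ref{real} and
\ref{immersion}, $r$ is injective on a neighbourhood of $s_x$. For $s$
close to $s_x$, both $s$ and $\tau r(s)$ lie in this neighbourhood and
have the same image under $r$, so they coincide. Hence $\Hor$ is also
open. It is therefore a connected component of $\Sec^\iota$, and (i)
holds.

To check (ii$'$) at $s_x$, take $U=\bigcup M_i\times S$. By Corollary
\ref{desing}, its irreducible components are the manifolds $\Tw(M_i)$.
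The map $\ev_L\times\ev_{L'}$ has injective differential at $s_x$, so it
is a closed embedding of germs. A section close to $s_x$ lies in $U$, and
therefore in one of the $\Tw(M_i)$. By Theorem \ref{twistor} for $M_i$,
the normal bundle of $s_x$ in $\Tw(M_i)$ is $\bigoplus\calo(1)$. Its
$H^1$ vanishes, and its sections correspond bijectively to their pairs of
values at $L$ and $L'$. By Kodaira's theorem and the inverse function
theorem, the germ of the space of sections of $\Tw(M_i)$ maps onto the
germ of $M_i\times M_i$. So the image of the germ of $\Sec$ is the germ
of $\bigcup M_i\times M_i$, as required.
\end{pf}

A morphism $f$ of hypercomplex varieties gives a map $f\times\id$ of
twistor spaces, which is holomorphic by Corollary \ref{holo} (ii). This
makes $\cF$ a functor.


\section{The equivalence of categories}\label{sec-main}

\begin{theorem}\label{main}
For twistor data, conditions (ii), (ii$'$) and (ii$''$), each imposed on
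all $s\in\Hor$, are equivalent. The functor $\cF$ is an equivalence from
the category of connected hypercomplex varieties to the category of
twistor data satisfying these conditions.\footnote{For disconnected
varieties, let $\Hor$ in Definition \ref{data} be an open and closed
subset of $\Sec^\iota$. The proofs are unchanged.}
\end{theorem}

\begin{pf}
A morphism $\cF(M)\to\cF(M')$ preserves horizontal lines, so it equals
$f\times\id$ for a unique map $f$. This map is holomorphic for every $L$,
so it is a morphism of hypercomplex varieties. Thus $\cF$ is fully
faithful. In view of Proposition \ref{axioms}, it remains to show that
twistor data $(Z,\pi,\iota,\Hor)$ satisfying (ii$''$) come from a
hypercomplex structure on the real analytic variety $M:=\Hor$.

\smallskip
{\bf Step 1: the evaluation map.}
The differential of $p:M\times S\to Z$ at $(s,L)$ is
\begin{equation}\label{dp}
 T_sM\oplus T_LS\arrow T_{s(L)}Z=N_L\oplus ds(T_LS),\qquad
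 (v,t)\mapsto v(L)+ds(t).
\end{equation}
Here Corollary \ref{holo} (i) identifies the real and complex tangent
spaces of $Z$. The map \eqref{dp} is injective by Lemma \ref{real}. By
condition (i) and Lemma \ref{immersion}, $p$ is an isomorphism of real
analytic varieties. In particular, $T_sM\to N_L$ is bijective for all $s$
and $L$.

\smallskip
{\bf Step 2: the normal bundle.}
Fix $s\in M$. By Step 1, all fibers of $N_s^*$ have the same dimension
$n$, where $2n=\dim_\R T_sM$. So $N_s^*$ is locally free, and its dual
splits as $N=\bigoplus_{j=1}^n\calo(k_j)$. By (ii$''$), all $k_j\le1$.
Therefore
\[ 2n=\dim_\R T_sM\le\dim_\R H^0(N)^\iota=\dim_\C H^0(N)\le2n. \]
It follows that all $k_j$ equal $1$, and $T_sM=H^0(N)^\iota$.

\smallskip
{\bf Step 3: the quaternion action.}
Fix a frame, with coordinate $\zeta$. Write $N=E\otimes\calo(1)$, so that
sections of $N$ are polynomials $u+\zeta u'$ with $u,u'\in E$. The
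antilinear involution $\iota$ of $H^0(N)$ takes sections vanishing at a
point to sections vanishing at the antipodal point. Applying this to $0$
and $\infty$, we get
\[ \iota(u+\zeta u')=j^{-1}u'+\zeta\,ju \]
for an antilinear automorphism $j$ of $E$. The section $u-\zeta u$
vanishes at $1$, so its image $-j^{-1}u+\zeta ju$ vanishes at $-1$. Hence
$j^2=-1$.

The invariant sections are the $u+\zeta ju$, which identifies $T_sM$ with
$E$. Let $I$ act on it by $\sqrt{-1}$ and $J$ by $j$. This is an action
of $\HH$. Evaluation at $\zeta$ is the map $1+\zeta J$, and evaluation at
$\infty$ is $J$. By \eqref{Izeta}, the bijection $(T_sM,L)\to N_L$ is
complex linear for every $L\in S$.

\smallskip
{\bf Step 4: conclusion.}
The isomorphism $p$ identifies $M$ with the reduced fiber $\pi^{-1}(L)$.
By Step 3, it identifies the operators $L$ with the complex structure of
that fiber. So each $L$ is an integrable almost complex structure, and
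$M$ is hypercomplex. The map \eqref{dp} is complex linear for $\cI$. By
Corollary \ref{holo} (ii), applied to $p$ and $p^{-1}$, the map
$p:\Tw(M)\to Z$ is biholomorphic. By construction, it respects the
projections, the involutions and the horizontal lines.
\end{pf}


\section{Some remarks on the definitions}\label{sec-remarks}

\subsection{Differentials}

In \cite{V}, an almost complex structure is an endomorphism of the sheaf
$\Omega^1$ of real analytic differentials, and a differential with zero
fibers is treated as zero (\cite[Lemma 2.7]{V}). Any endomorphism of
$\Omega^1$ gives, by transposition, operators as in Definition \ref{acs}.
Conversely, such operators act on the quotient of $\Omega^1$ by the
sections with zero fibers. So with this convention the two definitions
agree.

The quotient has to be taken. Consider the trianalytic subvariety
$(\HH\times0)\cup(0\times\HH)$ of $\HH^2$, and let $z$, $w$ be non-zero
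complex linear functions on the two factors, for the structure $I$. Then
$z\bar w=0$ on this variety, so $\bar w\,dz+z\,d\bar w=0$. If $I$ acted
on $\Omega^1\otimes\C$ itself, the two summands would lie in different
eigenspaces, and both would vanish. But the ideal of the variety is
generated by quadrics, so all relations with linear coefficients are
closed forms, and $\bar w\,dz$ is not closed.

\subsection{The Deligne--Simpson condition}

The wording of \cite[Definition 7.6]{V} asks for a section through any
two points of a component of $U$ which lie in different fibers. Taken
literally, this fails for a ball in $\HH$. The sections of its twistor
space form a bounded subset of $H^0(\calo(1)^{\oplus2})$, so they cannot
join points at a fixed distance in arbitrarily close fibers. Our (ii$'$)
is the local form of the condition, with uniqueness understood
infinitesimally as well. It is used in this way in the proof of
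\cite[Theorem 8.1]{V}; compare also \cite[Definition 10.1]{V}.

\subsection{Continuity of the horizontal lines}

We construct data which satisfy (ii), and all of Definition \ref{data}
except the continuity of $\sigma$. By Proposition \ref{axioms}, they do
not come from a hypercomplex variety.

The space $\Tw(\HH^2)=\{(m,m',L)\}$ is the vector bundle
$\calo(1)^{\oplus4}$, and its real sections are the horizontal lines. The
maps $(m,m',L)\mapsto(m\pm2L,m',L)$ are holomorphic, since they are
translations by $\pm\sqrt{-1}$ times a horizontal line. Let
$D\subset\HH$ be the open unit ball, and put
\[ D_\pm=\{(m\pm2L,0,L)\mid m\in D,\ L\in S\},\qquad
   Z_1=\{m'\ne0\}\cup D_+\cup D_-. \]
Then $Z_1$ is open in $\Tw(\HH^2)$. The sets $D_\pm$ are disjoint closed
submanifolds of $Z_1$, each identified with $\Tw(D)$, and $\iota$
exchanges them.

Glue $D_+$ to $D_-$ transversally by this identification. Also glue the
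line $m=0$ of $\Tw(D)$ transversally to the horizontal line of
$(0,1)\in\HH^2$. We obtain a complex variety $Z\supset\Tw(D)$ over $S$
with normalization $Z_1$. Near $\Tw(D)$, it is isomorphic over $S$ to an
open subset of the twistor space of
\[ \langle e_1,e_2\rangle\cup\langle e_1,e_3\rangle\cup
   \langle e_4,e_5\rangle\subset\HH^5. \]
The involution $\iota$ descends to $Z$ and is the usual one on $\Tw(D)$.

A real section of $Z$ either lies in $\Tw(D)$, or lifts uniquely to a
real section of $Z_1$. So the real sections are the horizontal lines of
$D$ and of $\HH\times(\HH\setminus0)$. These two connected families have
one line in common, so $\Hor:=\Sec^\iota$ is connected. Every point of
$Z$ lies on exactly one real section, and all real sections satisfy (ii),
by Theorem \ref{twistor}.

As $\varepsilon\to0$, the points $(2I,\varepsilon,I)$ converge in $Z$.
The points $(2I,\varepsilon,J)$ lie on the same real sections. They have
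no limit in $Z$, because $(2I,0,J)\notin Z_1$ and the map $Z_1\to Z$ is
proper. Hence $\sigma$ is not continuous.


\end{document}
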